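# A short proof of Sharp's theorem on weak parameter test elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharp proved that every Cohen–Macaulay local ring of prime characteristic, excellent or not, has a weak parameter test element, and he determined the weak parameter test ideal up to a Frobenius power. We give a short, self-contained proof of the full theorem. The main step is the finiteness of the set of annihilators of Frobenius-stable submodules. We obtain it from a single descending chain of sums of cyclic submodules. We also prove the other ingredient, the Hartshorne–Speiser–Lyubeznik theorem, so that only textbook results are quoted.

## 1. Introduction

### The theorem

Throughout, $R$ is a commutative Noetherian ring of prime characteristic $p$, and $R^\circ$ is the complement of the union of its minimal primes. The unit ideal has infinite height. By prime avoidance, an ideal has positive height if and only if it meets $R^\circ$.

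An element $r$ lies in the *tight closure* $\mathfrak a^*$ of an ideal $\mathfrak a$ if there is $c\in R^\circ$ with $cr^{p^n}\in\mathfrak a^{[p^n]}$ for all $n\gg0$. A *parameter ideal* is a proper ideal $\mathfrak a$ generated by $\operatorname{ht}\mathfrak a$ elements. An element $c\in R^\circ$ is a *$p^w$-weak parameter test element* if, for every parameter ideal $\mathfrak a$ and every $r\in R$,
$$r\in\mathfrak a^*\iff cr^{p^n}\in\mathfrak a^{[p^n]}\ \text{ for all } n\ge w .$$
The implication $\Leftarrow$ is automatic. The ideal generated by all such elements, for all $w\geq 0$, is denoted $\sigma'(R)$.

A *Frobenius action* on an $R$-module $H$ is an additive map $F\colon H\to H$ with $F(rh)=r^pF(h)$. An $R$-submodule $N$ is *stable* if $F(N)\subseteq N$. The smallest stable submodule containing $h$ is
$$\langle h\rangle=\sum_{n\ge0}R\,F^n(h).$$
The submodule $\Gamma(H)=\bigcup_n\ker F^n$ is stable, and $F$ acts injectively on $H/\Gamma(H)$.

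If $F$ acts injectively on $G$, we call an ideal *$G$-special*, or just *special*, if it equals $\operatorname{ann}_RN$ for a stable submodule $N\subseteq G$. Sharp's definition asks that the ideal equal $\{r: rF^n(N)=0\}$ for every $n\ge 0$. The two definitions agree, because $rF^n(N)=0$ gives $F^n(rN)=0$ and hence $rN=0$.

> **Theorem** (Sharp [S1, Theorem 4.5]). Let $(R,\mathfrak m)$ be a Cohen–Macaulay local ring of dimension $d>0$. Let $H=H^d_{\mathfrak m}(R)$, with its natural Frobenius action, and let $G=H/\Gamma(H)$.
>
> (a) There is a least integer $m_0\ge0$ with $F^{m_0}(\Gamma(H))=0$, and there is a smallest $G$-special ideal $\mathfrak b$ of positive height. Put $q_0=p^{m_0}$.
>
> (b) For every $c\in\mathfrak b\cap R^\circ$, the element $c^{q_0}$ is a $q_0$-weak parameter test element. In particular, $R$ has such an element.
>
> (c) $\mathfrak b^{[q_0]}\subseteq\sigma'(R)\subseteq\mathfrak b$.

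### Previous proofs

For excellent local rings, weak test elements were obtained by Hochster and Huneke [HH, Theorem 6.1]. Sharp's theorem needs no excellence. Its difficulty lies in two facts about Artinian modules with a Frobenius action.

**Finiteness: if $F$ is injective, there are only finitely many special ideals.** The simplest proofs known to me in this generality are the following two.

* Sharp [S1, §1 and 3.1–3.11] sets up a correspondence between special ideals and "special annihilator submodules". He determines how it behaves under quotients and primary decomposition. He then removes the maximal special primes layer by layer, using a direct sum argument in each successive quotient.
* Enescu and Hochster [EH, Theorems 3.1 and 3.6] prove a theorem on families of submodules of a Noetherian module over an excellent local ring, by induction on dimension combined with Noetherian induction. Finiteness follows by completion and Matlis duality.

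Stronger conclusions are known under further hypotheses. Blickle and Böckle [BB] prove a global dual statement for $F$-finite schemes. Schwede and Tucker [ST] give numerical bounds for $F$-finite $F$-split local rings. Katzman and Zhang [KZ] give an algorithm over power series rings.

**Uniform nilpotence: a single power of $F$ kills $\Gamma(H)$.** This is due to Hartshorne and Speiser [HS, Proposition 1.11] and, in general, to Lyubeznik [L, Proposition 4.4]. It is quoted without proof in [S1]. Sharp's simplified proof [S2] uses the Cohen structure theorem, flatness of Frobenius on regular rings, Euler characteristics and induction on dimension. Gabber gave a short proof of a dual statement for Cartier modules ([G, Lemma 13.1]; see [BB, §2]), which yields the $F$-finite case by duality.

### What is new

The statements in this paper are known. The contribution is the proof of finiteness in §2. If there were infinitely many special primes, then infinitely many of one height would be annihilators of *cyclic* modules $\langle g_i\rangle$. The descending chain condition puts one $g_k$ in a finite sum of the other $\langle g_i\rangle$, so one of these primes contains another, which is absurd.

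This argument takes place inside $G$. It needs none of the quotient modules, correspondences or direct sums of [S1]. It needs none of the completion, duality or double induction of [EH]. Its preliminary devices, taking colons and choosing an extremal height, are familiar; compare [EH, §3].

In §3 we prove uniform nilpotence by adapting Gabber's argument. We dualize only the underlying modules and not $F$, so $F$-finiteness plays no role. In §4 we deduce the Theorem, using Sharp's translation between parameter ideals and local cohomology. Sections 2–4 are the whole proof. The appendix, which is not needed for the Theorem, recovers Sharp's more general finiteness statement [S1, Theorem 3.10].

Besides elementary commutative algebra, we use only Matlis duality and the Čech description of $H^d_{\mathfrak m}(R)$. Both are stated where they are used.

## 2. Finiteness

**Lemma 1.** *Let $F$ act injectively on $G$. Then every special ideal is radical, and its minimal primes are special.*

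*Proof.* Let $\mathfrak a=\operatorname{ann}N$ with $N$ stable, and let $r\in R$. Then $F(rN)\subseteq r^pN$. So $r^pN=0$ implies $rN=0$, and $\mathfrak a$ is radical. The same inclusion shows that $rN$ is stable, so $(\mathfrak a:r)=\operatorname{ann}(rN)$ is special. Each minimal prime $\mathfrak p$ of $\mathfrak a$ has this form: take $r$ outside $\mathfrak p$ and inside all the other minimal primes of $\mathfrak a$. ∎

**Proposition 2.** *Let $R$ be local, and let $F$ act injectively on an Artinian $R$-module $G$. Then there are only finitely many special ideals.*

*Proof.* Suppose not. By Lemma 1 there are infinitely many special primes. Since $\dim R<\infty$, there is a largest $t$ for which there are infinitely many distinct special primes $\mathfrak p_1,\mathfrak p_2,\dots$ of height $t$. Only finitely many special ideals strictly contain $\mathfrak p_i$, because by Lemma 1 each is an intersection of special primes of height greater than $t$.

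Write $\mathfrak p_i=\operatorname{ann}N_i$ with $N_i$ stable. Then
$$\mathfrak p_i=\bigcap_{g\in N_i}\operatorname{ann}\langle g\rangle ,$$
and we have just seen that only finitely many distinct ideals occur on the right. Since $\mathfrak p_i$ is prime, it is one of them, say $\mathfrak p_i=\operatorname{ann}\langle g_i\rangle$.

The descending chain of submodules $\sum_{i\ge k}\langle g_i\rangle$, for $k=1,2,\dots$, stabilizes. Hence
$$g_k\in\langle g_{k+1}\rangle+\dots+\langle g_l\rangle\qquad\text{for some } k<l .$$
This sum is stable, so it contains $\langle g_k\rangle$. Taking annihilators gives $\mathfrak p_k\supseteq\mathfrak p_{k+1}\cap\dots\cap\mathfrak p_l$. Thus $\mathfrak p_k\supseteq\mathfrak p_i$ for some $i>k$, which is impossible for distinct primes of the same height. ∎

## 3. Uniform nilpotence

We use Matlis duality in the following form [BH, §3.2]. Over a complete local ring $(R,\mathfrak m)$, the contravariant functor $(-)^\vee=\operatorname{Hom}_R(-,E_R(R/\mathfrak m))$ is exact, preserves annihilators, and takes Artinian modules to finitely generated modules.

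**Proposition 3** (Hartshorne–Speiser, Lyubeznik). *Let $(R,\mathfrak m)$ be local, and let $H$ be an Artinian $R$-module with a Frobenius action. Then $F^e(\Gamma(H))=0$ for some $e$.*

*Proof.* Every element of $H$ is killed by a power of $\mathfrak m$, so $H$ is an Artinian $\widehat R$-module. The rule $F(rh)=r^pF(h)$ persists for $r\in\widehat R$: approximate $r$ by an element of $R$ modulo a power of $\mathfrak m$ that kills $h$ and $F(h)$. So we may assume that $R$ is complete.

Put $\Gamma=\Gamma(H)$ and $K_n=\ker F^n$. The ideals $\operatorname{ann}(\Gamma/K_n)$ ascend, so there are an ideal $\mathfrak a$ and an integer $e$ such that they equal $\mathfrak a$ for all $n\ge e$. It suffices to show that $\mathfrak a=R$. Suppose not, and let $\mathfrak p$ be a minimal prime of $\mathfrak a$.

The modules $D_n=(\Gamma/K_n)^\vee$, for $n\ge e$, form a descending chain of finitely generated $R/\mathfrak a$-modules. Since $(D_e)_{\mathfrak p}$ has finite length, $(D_n/D_{n+1})_{\mathfrak p}=0$ for some $n\ge e$. So some $r\notin\mathfrak p$ kills $D_n/D_{n+1}\cong(K_{n+1}/K_n)^\vee$. This means that $rK_{n+1}\subseteq K_n$.

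We claim that $rK_j\subseteq K_{n+1}$ for all $j$; this step goes back to [HS, Lemma 1.10]. The claim is clear for $j=0$. If it holds for $j$, then
$$F(rK_{j+1})\subseteq r^pK_j\subseteq r^2K_j\subseteq rK_{n+1}\subseteq K_n ,$$
so it holds for $j+1$. Therefore $r\in\operatorname{ann}(\Gamma/K_{n+1})=\mathfrak a\subseteq\mathfrak p$, a contradiction. ∎

## 4. Proof of the Theorem

We recall the standard description of $H=H^d_{\mathfrak m}(R)$; see [BH, §3.5] and [KS, §2]. The module $H$ is Artinian. Let $x_1,\dots,x_d$ be any system of parameters, with product $x$. Every element of $H$ is a Čech class $[r/x^j]$ with $r\in R$ and $j\ge1$. The natural Frobenius action, which does not depend on the parameters, is $F[r/x^j]=[r^p/x^{jp}]$. As $R$ is Cohen–Macaulay, $[r/x^j]=0$ if and only if $r\in(x_1^j,\dots,x_d^j)$.

Thus, for $\mathfrak q=(x_1,\dots,x_d)$, $h=[r/x]$, $c\in R$ and $n\ge0$,
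$$cr^{p^n}\in\mathfrak q^{[p^n]}\iff cF^n(h)=0. \tag{1}$$
Every $h\in H$ has the form $[r/x]$ for some system of parameters, since we may replace each $x_i$ by $x_i^j$.

**Proof of (a).** The integer $m_0$ exists by Proposition 3. By Proposition 2 there are only finitely many $G$-special ideals of positive height, and $R$ is one of them. Let $\mathfrak b$ be their intersection. It has positive height because it contains their product. It is special because it is the annihilator of the sum of the corresponding stable submodules. This proves (a).

For the remaining parts, write $\bar h$ for the image of $h\in H$ in $G$. For every $c\in R$,
$$cF^n(h)=0\ \text{ for all } n\gg0\ \Longrightarrow\ c\in\operatorname{ann}\langle\bar h\rangle\ \Longrightarrow\ c^{q_0}F^n(h)=0\ \text{ for all } n\ge m_0. \tag{2}$$
Indeed, the middle condition says that $cF^j(h)\in\Gamma(H)$ for all $j\ge0$. Now use the identity $F^k(cF^j(h))=c^{p^k}F^{k+j}(h)$, with $k$ large for the first implication and $k=m_0$ for the second.

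**Proof of (b).** Let $c\in\mathfrak b\cap R^\circ$. First let $\mathfrak q=(x_1,\dots,x_d)$ be generated by a system of parameters, let $r\in\mathfrak q^*$, and put $h=[r/x]$. By (1) and the first implication of (2), the special ideal $\operatorname{ann}\langle\bar h\rangle$ meets $R^\circ$. It therefore contains $\mathfrak b$, and hence $c$. By the second implication of (2) and by (1),
$$c^{q_0}r^{p^n}\in\mathfrak q^{[p^n]}\quad\text{for all } n\ge m_0 .$$

An arbitrary parameter ideal has the form $\mathfrak a=(x_1,\dots,x_i)$, where $x_1,\dots,x_d$ is a system of parameters and $0\le i\le d$. If $r\in\mathfrak a^*$, then $r\in(x_1,\dots,x_i,x_{i+1}^v,\dots,x_d^v)^*$ for all $v\ge1$. By the case just proved and Krull's intersection theorem,
$$c^{q_0}r^{p^n}\in\bigcap_{v\ge1}\bigl(\mathfrak a^{[p^n]}+\mathfrak m^v\bigr)=\mathfrak a^{[p^n]}\quad\text{for all } n\ge m_0 .$$

**Proof of (c).** The ideal $\mathfrak b$ lies in the union of the ideal generated by $\mathfrak b\cap R^\circ$ and the minimal primes of $R$. By prime avoidance, $\mathfrak b$ is generated by $\mathfrak b\cap R^\circ$. So (b) gives $\mathfrak b^{[q_0]}\subseteq\sigma'(R)$.

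Now let $c$ be a weak parameter test element, and write $\mathfrak b=\operatorname{ann}N$ with $N\subseteq G$ stable. Take $\bar h\in N$, with $h=[r/x]$ and $\mathfrak q$ as in (1). The ideal $\operatorname{ann}\langle\bar h\rangle$ contains $\mathfrak b$, so it meets $R^\circ$. Hence $r\in\mathfrak q^*$, by the second implication of (2) and by (1). Therefore $cr^{p^n}\in\mathfrak q^{[p^n]}$ for all $n\gg0$. Now (1) and the first implication of (2) give $c\bar h=0$. Thus $c\in\operatorname{ann}N=\mathfrak b$, and so $\sigma'(R)\subseteq\mathfrak b$. ∎

## Appendix. The general form of the finiteness theorem

Sharp proves finiteness for arbitrary Noetherian $R$, under a hypothesis weaker than either chain condition. This version also follows quickly from Lemma 1. Here, as in [S1], the hypothesis itself calls for a direct sum argument.

For an ideal $\mathfrak a$ and a module $M$ with a Frobenius action, put $M[\mathfrak a]=\{g\in M:\mathfrak a\langle g\rangle=0\}$. This is a stable submodule, and it is a special annihilator submodule in Sharp's terminology. So the following statement contains [S1, Theorem 3.10].

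**Proposition 4.** *Let $F$ act injectively on $G$. Suppose that no quotient $M=G/G[\mathfrak a]$ contains an infinite direct sum of nonzero submodules of the form $M[\mathfrak c]$. Then there are only finitely many $G$-special ideals.*

*Proof.* We first prove a claim: if $\mathfrak p_1,\mathfrak p_2,\dots$ is an infinite sequence of pairwise incomparable special primes, then the set $Y$ of special primes strictly containing some $\mathfrak p_i$ is infinite.

Suppose $Y$ is finite. Let $\mathfrak a$ be the intersection of its members, with $\mathfrak a=R$ if $Y$ is empty, and let $M=G/G[\mathfrak a]$. By incomparability no member of $Y$ lies in $\mathfrak p_i$, so $\mathfrak a\not\subseteq\mathfrak p_i$. A stable submodule with annihilator $\mathfrak p_i$ therefore has nonzero image in $M$. Hence $M[\mathfrak p_i]\ne0$.

Let $k\geq 2$, and suppose that the image of $g\in G$ lies in $M[\mathfrak p_k]\cap\sum_{i<k}M[\mathfrak p_i]$. The ideal $\mathfrak c=\mathfrak p_k+\mathfrak p_1\cdots\mathfrak p_{k-1}$ strictly contains $\mathfrak p_k$. It satisfies $\mathfrak c\langle g\rangle\subseteq G[\mathfrak a]$, so it kills the stable submodule $\mathfrak a\langle g\rangle$. By Lemma 1, $\operatorname{ann}(\mathfrak a\langle g\rangle)$ is then an intersection of members of $Y$, so it contains $\mathfrak a$. Thus $\mathfrak a^2$ lies in the radical ideal $\operatorname{ann}\langle g\rangle$, and $g\in G[\mathfrak a]$. The sum $\sum_iM[\mathfrak p_i]$ is therefore direct, contrary to the hypothesis. This proves the claim.

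By the claim, the set of special primes has only finitely many maximal members. So the heights of the special primes are bounded. If there were infinitely many special primes, those of the largest height that occurs infinitely often would contradict the claim. Lemma 1 finishes the proof. ∎

## References

[BB] M. Blickle and G. Böckle, *Cartier modules: finiteness results*, J. Reine Angew. Math. 661 (2011), 85–123; arXiv:0909.2531.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[EH] F. Enescu and M. Hochster, *The Frobenius structure of local cohomology*, Algebra Number Theory 2 (2008), 721–754; arXiv:0708.0553.

[G] O. Gabber, *Notes on some t-structures*, in Geometric Aspects of Dwork Theory, de Gruyter, 2004, 711–734.

[HH] M. Hochster and C. Huneke, *F-regularity, test elements, and smooth base change*, Trans. Amer. Math. Soc. 346 (1994), 1–62.

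[HS] R. Hartshorne and R. Speiser, *Local cohomological dimension in characteristic p*, Ann. of Math. 105 (1977), 45–79.

[KS] M. Katzman and R. Y. Sharp, *Uniform behaviour of the Frobenius closures of ideals generated by regular sequences*, J. Algebra 295 (2006), 231–246; arXiv:math/0501501.

[KZ] M. Katzman and W. Zhang, *Annihilators of Artinian modules compatible with a Frobenius map*, J. Symbolic Comput. 60 (2014), 29–46; arXiv:1301.1468.

[L] G. Lyubeznik, *F-modules: applications to local cohomology and D-modules in characteristic p > 0*, J. Reine Angew. Math. 491 (1997), 65–130.

[S1] R. Y. Sharp, *Graded annihilators of modules over the Frobenius skew polynomial ring, and tight closure*, Trans. Amer. Math. Soc. 359 (2007), 4237–4258; arXiv:math/0605329.

[S2] R. Y. Sharp, *On the Hartshorne–Speiser–Lyubeznik theorem about Artinian modules with a Frobenius action*, Proc. Amer. Math. Soc. 135 (2007), 665–670; arXiv:math/0605330.

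[ST] K. Schwede and K. Tucker, *On the number of compatibly Frobenius split subvarieties, prime F-ideals, and log canonical centers*, Ann. Inst. Fourier 60 (2010), 1515–1531; arXiv:0903.4112.
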